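\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf A monodromy approach to the representations of $V_{L_2}^{A_4}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dong and Jiang that $V_{L_2}^{A_4}$ is $C_2$-cofinite and rational and has exactly 21 irreducible modules. The proof uses neither explicit relations among generators nor tensor products of modules. Except for the final enumeration, it applies to every finite automorphism group of $V_{L_2}$.

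2020MSC: 17B69
\end{abstract}

\section{Introduction}

Let $L_2$ be the root lattice of type $A_1$. The orbifolds $V_{L_2}^G$ with $G=A_4,S_4,A_5$ are the three exceptional examples in the classification of rational vertex operator algebras of central charge one (\cite{G}, \cite{K}; see also \cite{GR}). Dong and Jiang \cite{DJ} proved that $V_{L_2}^{A_4}$ is $C_2$-cofinite and rational, and found its 21 irreducible modules. In this paper we derive these results from one elementary statement about the monodromy of two-point functions.

In \cite{DJ}, $C_2$-cofiniteness comes from computing relations of weights 20 and 22. Rationality and the completeness of the list of modules are then taken from general results of Miyamoto. Xu \cite{X} treated $A_5$ by a computer-assisted determinant calculation. General orbifold theorems are now available too. The $C_2$-cofiniteness of orbifolds is due to Miyamoto \cite{M} for solvable groups. For all finite groups it was obtained by Riesen \cite{R}, using differential equations for products of many fields. Rationality was proved by Carnahan and Miyamoto \cite{CM} for solvable groups and reduced to $C_2$-cofiniteness by McRae \cite{Mc} in general; see also \cite{SY}. Completeness of the list of modules is treated in \cite{DRX} and \cite{Mc}. These theorems reach far beyond $V_{L_2}$, but they obtain rationality through the tensor product theory of modules that are not known to be semisimple. We use none of them, and we need no fusion rules or modular invariance.

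Our idea is to exploit the whole group $\Gamma=\Aut(V_{L_2})\cong PSL_2(\C)$. The linear functionals on $V_{L_2}^G$ that we have to study satisfy Virasoro identities, and these alone allow us to express them through $\Gamma$-translates of free field functionals. Their two-point functions are then elementary functions with an evident monodromy $\gamma\in\Gamma$. Proposition \ref{key} says that if the fields of $V_{L_2}^G$ have no monodromy, then $\gamma$ is confined to $G$, even infinitesimally. For a functional on the $C_2$-quotient that detects a non-nilpotent conformal vector, $\gamma$ has infinite order, so the functional is zero. For a matrix coefficient of a module, the same proposition gives a decomposition into matrix coefficients of twisted $V_{L_2}$-modules. Rationality and completeness follow together.

Several ingredients have precedents. The use of binary forms in Lemma \ref{fg} comes from \cite{DGR}, and the same reduction is made for $A_5$ in \cite{X}. Up to normalization, the functional $\epsilon$ of Section 4 is the coefficient computed in \cite{DJ}. The observation that invariant fields become polynomials in $z^{-1}$ modulo $C_2$ is also the starting point of \cite{R}. Lemma \ref{indep} is a variant of a lemma in \cite{DM}, and the case $N=0$ of Lemma \ref{rank} is close to the bimodule computation in \cite{Mi}. Separating twisted sectors by monodromy is the idea behind the categorical arguments of \cite{Ki} and \cite{Mc}. Our contribution is to carry it out directly on linear functionals, and to apply it to $C_2$-cofiniteness as well.

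Section 2 states the results that we quote. Section 3 proves the monodromy statement. In Section 4 we obtain $C_2$-cofiniteness, rationality and completeness for every finite $G$. Section 5 lists the modules for $G=A_4$.

\section{Preliminaries}

We follow \cite{FHL}, \cite{LL} and \cite{DLM2} for the basic notions. A vertex operator algebra $U$ is \emph{rational} if every admissible module $M=\bigoplus_{n\ge0}M(n)$ is completely reducible. The graded dual $M'=\bigoplus M(n)^*$ of an admissible module is admissible. The submodule generated by a vector $w$ is spanned by the $u_mw$ with $u\in U$, $m\in\Z$ \cite{DM}, \cite{LL}. A \emph{matrix coefficient} of a module or twisted module $M$ is a functional $u\mapsto\langle w',Y_M(u,1)w\rangle$ with $w\in M$ and $w'\in M'$.

The span $C_2(U)$ of all $u_{-2}v$ contains $L(-1)U$ and all $u_{-m}v$ with $m\ge2$, and it is stable under $L(-2)$. One calls $U$ \emph{$C_2$-cofinite} if $C_2(U)$ has finite codimension. In that case the Zhu algebra of $U$ is finite dimensional \cite{DLM2}, so $M(0)$ is spanned by generalized eigenvectors of $L(0)$ for every admissible $M$.

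Let $L_2=\Z\al$ with $(\al,\al)=2$, and put
$$V=V_{L_2}=\bigoplus_{j\in\Z}F_j,\qquad F_j=\C[\al(-1),\al(-2),\dots]\,e^{j\al}.$$
Here $[\al(m),\al(n)]=2m\delta_{m+n,0}$, $\al(0)=2j$ on $F_j$, and $\omega=\frac14\al(-1)^2\vac$. The algebra $V$ is simple, and its irreducible modules are $V$ and $V_{L_2+\al/2}$ \cite{D}. Its automorphism group is $\Gamma\cong PSL_2(\C)$. Let $L(1,h)$ denote the irreducible Virasoro module with central charge 1 and highest weight $h$.

\begin{theorem}\label{dec}
{\rm(1) (\cite{DG})} The space $P_n$ of primary vectors of weight $n^2$ in $V$ is the irreducible $\Gamma$-module of dimension $2n+1$, and $V=\bigoplus_{n\ge0}L(1,n^2)\otimes P_n$.

{\rm(2) (\cite{A})} If $p$ is the highest weight vector of $L(1,n^2)$, then
$$L(1,n^2)=\sum_{i=0}^{2n}\C L(-1)^ip+\sum_{m\ge2}L(-m)L(1,n^2).$$
\end{theorem}

Part (2) expresses the fact that the Verma module has a singular vector of level $2n+1$ in which $L(-1)^{2n+1}$ occurs. We fix a basis $p_{n,j}\in F_j$, $|j|\le n$, of $P_n$.

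For a semisimple element $x$ of $V_1\cong sl_2(\C)$, Li's operator is
$$\Delta(x,z)=z^{x(0)}\exp\Big(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}x(m)z^{-m}\Big).$$
For $\theta(z)=\sum_{m\ge1}\theta_mz^m$, the commutator formula gives
$[\sum_m\theta_mx(m),Y(a,z)]=\sum_{i\ge0}\frac{\theta^{(i)}(z)}{i!}Y(x(i)a,z)$.
Exponentiating, with $\theta=z$ and with $\theta=\log(1+z)$, we get
\begin{align}
e^{\al(1)}Y(a,z)&=Y(e^{z\al(0)}e^{\al(1)}a,z)\,e^{\al(1)},\label{conj1}\\
\Delta(x,1)Y(a,z)&=Y(\Delta(x,1+z)a,z)\,\Delta(x,1).\label{conj2}
\end{align}
Every $g\in\Gamma$ of finite order equals $e^{2\pi\ii x(0)}$ for some $x$ conjugate to a rational multiple of $\al$.

\begin{theorem}[\cite{L1}]\label{twist}
For such $g$ and $x$, there are exactly two irreducible $g$-twisted $V$-modules, namely $(W,Y_W(\Delta(x,z)\,\cdot\,,z))$ with $W=V$ and $W=V_{L_2+\al/2}$.
\end{theorem}

We also use Li's Peter--Weyl theorem for the lattice algebra $V$ itself.

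\begin{theorem}[\cite{L2}]\label{PW}
Let $\chi\in V^*$. Suppose that for all $a,b\in V$ the series $\chi(Y(a,z)b)$ is the expansion of a rational function with poles only at $0,-1,\infty$, and that the orders of the poles at $-1$ and $\infty$ are bounded in terms of $a$ alone. Then $\chi$ is a finite sum of matrix coefficients of $V$ and $V_{L_2+\al/2}$.
\end{theorem}

In the notation of \cite{L2}, the hypothesis is that $\chi$ belongs to the weak $V\otimes V$-module $\mathcal D_{P(-1)}(V)$, whose socle is spanned by the matrix coefficients of irreducible modules. The socle is the whole module because the lattice algebra $V\otimes V$ is regular \cite{DLM1}.

Finally we recall Schur--Weyl duality. A finite subgroup $G$ of $\Gamma$ permutes the pairs $(g,W)$, where $g\in G$ and $W$ is an irreducible $g$-twisted $V$-module. Modules in the same orbit are isomorphic over $V^G$. The stabilizer $G_W\subset C_G(g)$ acts projectively on $W$ and commutes with $V^G$.

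\begin{theorem}[\cite{DM}, \cite{MT}]\label{SW}
Write $W=\bigoplus_\rho\rho\otimes W_\rho$, where $\rho$ runs over the irreducible projective representations of $G_W$ with the same cocycle as $W$. Each $W_\rho$ is a nonzero irreducible $V^G$-module. When $(g,W)$ runs over representatives of the $G$-orbits, the modules $W_\rho$ are pairwise inequivalent.
\end{theorem}

This theorem constructs $V^G$-modules. It does not say whether there are others, or whether extensions split.

\section{The vertex operator subalgebra $V_{L_2}^G$}

Fix a finite subgroup $G$ of $\Gamma$ and put $U=V^G$. The projection $E=|G|^{-1}\sum_{g\in G}g$ from $V$ onto $U$ commutes with $Y(a,z)$ for $a\in U$. We always extend a functional on $U$ to $V$ by composing it with $E$. We begin with two lemmas on $V$.

\begin{lem}\label{lead}
The monomial $\al(-1)^{n^2-j^2}e^{j\al}$ occurs in $p_{n,j}$ with nonzero coefficient.
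\end{lem}
\begin{proof}
Regard $p_{n,j}$ as a polynomial in $\al(-1)$, with leading term $\al(-1)^dq$. For $m\ge1$, the only term of $L(m)$ that raises the degree in $\al(-1)$ is $\frac12\al(-1)\al(m+1)$. So $L(m)p_{n,j}=0$ gives $\al(m+1)q=0$ for all $m\geq1$. Hence $q\in\C e^{j\al}$.
\end{proof}

\begin{lem}\label{indep}
Let $a^1,\dots,a^d\in V$ be linearly independent and let $\chi_1,\dots,\chi_d\in V^*$. If $\sum_i\chi_i(Y(a^i,z)b)=0$ for all $b\in V$, then every $\chi_i$ is zero.
\end{lem}
\begin{proof}
Since $[L(-1),Y(a,z)]=\frac{d}{dz}Y(a,z)$, induction gives $\sum_i\chi_i(L(-1)^mY(a^i,z)b)=0$ for all $m\ge0$. By skew-symmetry, $\sum_i\chi_i(Y(b,z)a^i)=0$. Thus $(\chi_1,\dots,\chi_d)$ kills the submodule of $V^{\oplus d}$ generated by $(a^1,\dots,a^d)$. As $V$ is simple, a proper submodule of $V^{\oplus d}$ is killed by a nonzero map $(v^i)\mapsto\sum t_iv^i$ with $t_i\in\C$. By linear independence, our submodule is all of $V^{\oplus d}$.
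\end{proof}

Let $\cO$ be the ring of regular functions on $\Gamma$. The letter $k$ will always be a variable in $\Gamma$. For $a\in V$ we regard $ka$ as an element of $\cO\otimes V$ and write
\begin{equation}\label{coact}
ka=\sum_if_i(k)a^i,\qquad f_i\in\cO,\quad a^i\in V\text{ linearly independent}.
\end{equation}
Since $\cO=\bigoplus_nP_n^*\otimes P_n$, the functions $f_i$ span $\cO$ as $a$ runs over $V$. As $a$ runs over $U$, they span the subring $\cO^G$ of functions with $f(kg)=f(k)$ for all $g\in G$. For each $g\in G$ choose $\delta_g\in\cO$ equal to $1$ at $g$ and to $0$ on the rest of $G$.

The next proposition is the key to the paper. The map $\tau$ in it plays the role of monodromy.

\begin{prop}\label{key}
Let $f\mapsto\phi_f$ be a linear map $\cO\to V^*$. Let $\cK$ be a subspace of $\C((z))$ containing every $\phi_f(Y(a,z)b)$, and let $\tau:\cK\to\cK$ be linear. Assume that, with the notation \eqref{coact},
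\begin{equation}\label{mono}
\tau\,\phi_f(Y(a,z)b)=\sum_i\phi_{ff_i}(Y(a^i,z)b)\qquad(f\in\cO,\ a,b\in V).
\end{equation}
Assume also that $\tau$ fixes $\phi_1(Y(a,z)b)$ for $a\in U$, $b\in V$. Then $\phi_f$ depends only on the restriction of $f$ to $G$.
\end{prop}
\begin{proof}
Let $I=\{f\mid\phi_f=0\}$. If $f\in I$, then \eqref{mono} and Lemma \ref{indep} give $ff_i\in I$. So $I$ is an ideal. Now take $f=1$ and $a\in U$. Since $a=\sum f_i(1)a^i$, we get $\sum_i\phi_{f_i-f_i(1)}(Y(a^i,z)b)=0$, and hence $f_i-f_i(1)\in I$. So $I$ contains every element of $\cO^G$ that vanishes at $1$.

Write $\delta_1(k^{-1}k')=\sum_sr_s(k)r'_s(k')$ with $r_s,r'_s\in\cO$. For any $f\in\cO$,
$$f(k)=\sum_sr_s(k)\sum_{g\in G}(r'_sf)(kg).$$
The inner sums lie in $\cO^G$. If $f|_G=0$, they vanish at $1$, and therefore $f\in I$.
\end{proof}

\section{$C_2$-cofiniteness and rationality of $V_{L_2}^G$}

We apply Proposition \ref{key} twice, first to functionals on $U/C_2(U)$ and then to matrix coefficients of $U$-modules.

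\begin{lem}\label{fg}
$U/C_2(U)$ is a finitely generated $\C[L(-2)]$-module.
\end{lem}
\begin{proof}
We have $U=\bigoplus_nU^n$ with $U^n=L(1,n^2)\otimes P_n^G$, and $U^n\subset\C[L(-2)]P_n^G+C_2(U)$. Identify $P_n$ with the binary forms of degree $2n$. For $a\in P_m$ and $b\in P_n$ with $m,n\ge1$, the vector $a_{-2mn-1}b$ has weight $(m+n)^2$. Its component in $P_{m+n}$ defines a $\Gamma$-map $P_m\otimes P_n\to P_{m+n}$, which is nonzero on $e^{m\al}\otimes e^{n\al}$. By the Clebsch--Gordan rule, this map is a nonzero multiple of the product $ab$ of forms. For $G$-invariant $a$ and $b$ we conclude that
$$ab\in C_2(U)+\sum_{l<m+n}U^l.$$
The ring of invariants $\bigoplus_nP_n^G$ is finitely generated, so for large $n$ the space $P_n^G$ is spanned by such products. By induction, finitely many of the $U^n$ span $U$ modulo $C_2(U)$.
\end{proof}

\begin{prop}\label{C2}
$U$ is $C_2$-cofinite.
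\end{prop}
\begin{proof}
It suffices to show that $1-L(-2)$ is surjective on $U/C_2(U)$. Indeed, if $u$ is homogeneous and $u=(1-L(-2))u'$, then comparing weights gives $u'=\sum_{i\geq0}L(-2)^iu$. So $L(-2)$ is locally nilpotent, and Lemma \ref{fg} finishes the proof. We therefore take a functional $\phi$ on $U$ that kills $C_2(U)$ and $(1-L(-2))U$, and prove that $\phi=0$. Its extension to $V$ satisfies
\begin{equation}\label{whit}
\phi(L(-m)v)=\delta_{m,2}\,\phi(v)\qquad(m\ge1,\ v\in V).
\end{equation}
A functional satisfying \eqref{whit} is determined by its restriction to $P=\bigoplus_nP_n$.

Let $\epsilon(v)$ be the coefficient of $\vac$ in $e^{\al(1)}v$. Then $\epsilon$ satisfies \eqref{whit}, because
$$e^{\al(1)}L(-m)=\big(L(-m)+\al(1-m)+\delta_{m,2}\big)e^{\al(1)}.$$
The operator $e^{\al(1)}$ substitutes $\al(-1)+2$ for $\al(-1)$, so $\epsilon(p_{n,0})\ne0$ by Lemma \ref{lead}. The map $P\to\cO$, $p\mapsto\epsilon(kp)$, is thus injective, since its kernel is a $\Gamma$-submodule containing no $P_n$. Hence there is $\psi\in\cO^*$ with $\phi(v)=\psi(\epsilon(kv))$ for $v\in P$. By \eqref{whit} this holds for all $v\in V$. Put
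$$\gamma=k^{-1}e^{\al(0)}k,\qquad\phi_f(v)=\psi\big(f(\gamma)\,\epsilon(kv)\big),$$
so that $\phi_1=\phi$.

Let $\cK=\bigoplus_{j\in\Z}e^{2jz}\C[z,z^{-1}]$, and let $\tau$ multiply the $j$th summand by $e^{2j}$. By \eqref{conj1}, $\epsilon(Y(a,z)b)$ lies in the $j$th summand when $a\in F_j$. So for all $a,b\in V$,
$$\tau\,\epsilon(kY(a,z)b)=\epsilon(Y(e^{\al(0)}ka,z)kb)=\epsilon(kY(\gamma a,z)b).$$
As $\gamma a=\sum f_i(\gamma)a^i$, this gives \eqref{mono}. For $a\in U$, the series $\phi(Y(a,z)b)=\phi(Y(a,z)Eb)$ lies in $\C[z^{-1}]$ and is fixed by $\tau$. So Proposition \ref{key} applies.

The trace of $\gamma$ on $V_1$ is the constant $1+e^2+e^{-2}>3$, which is not the trace of any element of $G$. A suitable polynomial $f$ in the trace therefore has $f|_G=0$ and $f(\gamma)=1$. Then $\phi=\phi_f=0$.
\end{proof}

For matrix coefficients we replace $e^{\al(1)}$ by $D_\la=\Delta(\la\al,1)$, where $\la$ is a variable. This operator substitutes $\al(-m)+2(-1)^{m-1}\la$ for each $\al(-m)$. Fix an integer $N\ge0$. Write $L[\theta]=\Res_z\theta(z)Y(\omega,z)$ and set
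\begin{align*}
K_m&=L[(1+z)^2z^{-m-1}]=L(-m)+2L(-m-1)+L(-m-2)\qquad(m\ge1),\\
H&=(-1)^NL[(1+z)z^{-N-1}]=(-1)^N\big(L(-N-1)+L(-N-2)\big),\\
T&=L[1+z]=L(0)+L(-1).
\end{align*}
Since $\Delta(\la\al,z)\omega=\omega+\la z^{-1}\al(-1)\vac+\la^2z^{-2}\vac$, formula \eqref{conj2} gives
\begin{equation}\label{shift}
\begin{aligned}
D_\la K_m&=\big(K_m+\la\al(-m)+\la\al(-m-1)\big)D_\la,\\
D_\la H&=\big(H+(-1)^N\la\al(-N-1)+\la^2\big)D_\la,\\
D_\la T&=\big(T+\la\al(0)\big)D_\la.
\end{aligned}
\end{equation}

Let $\cL=L(1,n^2)$, with highest weight vector $p$. For $|j|\le n$, let $\iota_j:\cL\to F_j$ be the Virasoro map with $\iota_jp=p_{n,j}$, and let $X_j$ be the quotient of $F_j$ by its subspaces of weight greater than $j^2+N$. Let $\Phi_j(v)\in X_j[\la]$ be the class of $D_\la\iota_jv$, and put
$$X=\bigoplus_{|j|\le n}X_j,\qquad\Phi=(\Phi_j):\cL\to X[\la].$$
Let $J$ be the span of the vectors $H^sK_{m_1}\cdots K_{m_d}v$ with $v\in\cL$, $s\ge0$ and $m_1+\dots+m_d>N$. By \eqref{shift},
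\begin{equation}\label{Phi}
\Phi(J)=0,\qquad\Phi(Hv)=\la^2\Phi(v),\qquad\Phi_j(Tv)=(T+2j\la)\Phi_j(v).
\end{equation}
The eigenvalues of $T$ on $X_j$ are $j^2,\dots,j^2+N$.

\begin{lem}\label{rank}
There are $v^1,\dots,v^r\in\cL$ such that $\cL=\sum_i\C[H]v^i+J$ and the $\Phi(v^i)$ are linearly independent over $\C(\la)$.
\end{lem}
\begin{proof}
Take for the $v^i$ the vectors
$$K_{m_1}\cdots K_{m_d}L(-1)^sp,\qquad m_1\ge\dots\ge m_d\ge1,\quad m_1+\dots+m_d\le N,\quad0\le s\le2n.$$
Their number is $r=\dim X$. The $L[\theta]$ with $\theta\in\C[z^{-1}]$ and $\theta(-1)=0$ form a Lie algebra with basis $H,K_1,K_2,\dots$. It contains $L(-m)+L(-m+1)$ for every $m\ge2$. By Theorem \ref{dec}(2) and induction on the weight, it generates $\cL$ from the $L(-1)^sp$ with $s\le2n$. The Poincar\'e--Birkhoff--Witt theorem gives the first assertion.

Now specialize $\la$ to a large real number. By \eqref{Phi}, the $r$ vectors $\Phi(v^i)$ span $\Phi(\cL)$, so it is enough to show that $\Phi(\cL)=X$. This image is stable under $T+\la\al(0)$, whose spectra on the various $X_j$ are disjoint. So we need only show that each $\Phi_j$ is onto.

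By Lemma \ref{lead}, the coefficient of $e^{j\al}$ in $D_\la p_{n,j}$ is a polynomial in $\la$ of degree exactly $n^2-j^2$, and so is nonzero for large $\la$. Up to this factor and terms of higher weight, $\Phi_j(K_{m_1}\cdots K_{m_d}p)$ equals
$$\big(L(-m_1)+\la\al(-m_1)\big)\cdots\big(L(-m_d)+\la\al(-m_d)\big)e^{j\al}.$$
After division by $\la^d$, these vectors tend to the monomial basis of $X_j$ as $\la\to\infty$. So they form a basis for large $\la$, and $\Phi_j$ is onto.
\end{proof}

In the next two lemmas, $M$ is an admissible $U$-module, $w\in M(0)$ is a generalized eigenvector of $L(0)$ with eigenvalue $\mu^2$ for some $\mu\in\C$, and $w'\in M(N)^*$. We put
$$\phi(v)=\langle w',Y_M(Ev,1)w\rangle\qquad(v\in V).$$

\begin{lem}\label{residue}
There are an integer $m_0$ and a linear map $\Psi:\cO\otimes V\to\C(\la)$, zero on $\cO\otimes V_m$ for $m>m_0$, such that
$$\phi(v)=\Res_{\la=\mu}\Psi(D_\la kv)\qquad(v\in V).$$
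Here and below $\Psi$ is extended linearly over the entire functions of $\la$.
\end{lem}
\begin{proof}
For $u\in U$ and a Laurent polynomial $\theta$, the Jacobi identity gives
$$Y_M(L[\theta]u,1)=\Res_y\big(\theta(y-1)Y_M(\omega,y)Y_M(u,1)-\theta(-1+y)Y_M(u,1)Y_M(\omega,y)\big),$$
where $\theta$ is expanded at $y=\infty$ in the first term and at $y=0$ in the second. Since $L(i)M(0)=0$ for $i>0$, there are scalars $t_{m,i}$ and $t_i$ such that, on $M(0)$,
\begin{align*}
Y_M(K_mu,1)&=\sum_{i\ge m}t_{m,i}L(-i)Y_M(u,1),\\
Y_M(Hu,1)&=Y_M(u,1)L(0)+\sum_{i>N}t_iL(-i)Y_M(u,1).
\end{align*}
Also $Y_M(Tu,1)=[L(0),Y_M(u,1)]$. Fix $n$ and $l$ with $|l|\le n$, and let $\varphi=\phi\circ\iota_l\in\cL^*$. As $w'$ has degree $N$, these identities show that
$$\varphi(J)=0,\qquad\varphi\circ(H-\mu^2)^s=0\ \text{ for some }s,\qquad\varphi\circ T=N\varphi.$$

For a polynomial $q$, the number $\varphi(q(H)v^i)$ thus depends only on $q(\la^2)$ modulo $(\la-\mu)^{2s}$. So it equals $\Res_{\la=\mu}\rho_i(\la)q(\la^2)$ for some $\rho_i\in\C(\la)$ independent of $q$. By Lemma \ref{rank} we can choose $\xi_j\in\C(\la)\otimes X_j^*$ with $\sum_j\xi_j(\Phi_j(v^i))=\rho_i$ for all $i$. Then
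\begin{equation}\label{res}
\varphi(v)=\Res_{\la=\mu}\sum_j\xi_j(\Phi_j(v))\qquad(v\in\cL),
\end{equation}
because by \eqref{Phi} the two sides agree on $J$ and on each $\C[H]v^i$.

Call $j\in\Z$ \emph{relevant} if $j^2+2j\mu\in\{0,\dots,N\}$. The relevant $j$ form a finite set independent of $n$ and $l$. We claim that the other terms of \eqref{res} can be removed. Let $d$ bound the orders of the poles of the $\xi_j$ at $\mu$. If $j$ is not relevant, then $N$ is not an eigenvalue of $T+2j\la$ on the finite dimensional space $X_j[\la]/(\la-\mu)^d$. Choose a polynomial $q$ with $q(N)=1$ that annihilates this operator for each such $j$ with $|j|\le n$. Since $\varphi=\varphi\circ q(T)$, we may replace every $\xi_j$ by $\xi_j\circ q(T+2j\la)$. The terms that are not relevant now have no pole at $\mu$, and we set them to zero.

Write $\xi_j^{n,l}$ for the resulting functionals, viewed on $V$ through $V\to F_j\to X_j$. They all vanish in weights above some $m_0$ independent of $n,l,j$. We have $k\iota_lv=\sum_jf^n_{jl}(k)\iota_jv$, where the matrix entries $f^n_{jl}$ of the modules $P_n$ form a basis of $\cO$. Define $\Psi(f^n_{jl}\otimes b)=\xi_j^{n,l}(b)$. On each summand $\iota_l\cL$ of $V$, the required formula is then \eqref{res}.
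\end{proof}

\begin{lem}\label{sectors}
$\phi$ is a finite sum of matrix coefficients of irreducible $g$-twisted $V$-modules with $g\in G$.
\end{lem}
\begin{proof}
Put
$$\gamma=k^{-1}e^{2\pi\ii\la\al(0)}k,\qquad\phi_f(v)=\Res_{\la=\mu}\Psi\big(f(\gamma)D_\la kv\big).$$
This makes sense because $f(\gamma)\in\cO[e^{\pm4\pi\ii\la}]$, and $\phi_1=\phi$. By \eqref{conj2},
$$\phi_f(Y(a,z)b)=\Res_{\la=\mu}\Psi\big(f(\gamma)\,Y(\Delta(\la\al,1+z)ka,z)\,D_\la kb\big).$$
For any $a',b'\in V$, the coefficient of $z^m$ in $Y(a',z)b'$ has no component of weight less than $m$. So the expression under the residue is a finite sum of terms
$$h(\la)\,z^m(1+z)^{2j\la-s}$$
with $h$ meromorphic, $m\le m_0$, and $(j,s)$ in a finite subset of $\Z^2$ depending only on $a$. The terms with a given $j$ come from the $F_j$-component of $ka$. Taking the residue, we find that $\phi_f(Y(a,z)b)$ is a finite linear combination of functions
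\begin{equation}\label{shape}
z^m(1+z)^\kappa\log^t(1+z),\qquad m\le m_0,\quad\kappa\text{ in a finite set depending only on }a.
\end{equation}

Let $\cK$ be the span of all $z^m(1+z)^\kappa\log^t(1+z)$ with $m\in\Z$, $\kappa\in\C$, $t\ge0$. Let $\tau$ be analytic continuation once around $z=-1$, which adds $2\pi\ii$ to $\log(1+z)$. Under the residue, $\tau$ multiplies $(1+z)^{2j\la}$ by $e^{4\pi\ii j\la}$. That is, it replaces $ka$ by $e^{2\pi\ii\la\al(0)}ka=k\gamma a$. This proves \eqref{mono}. For $a\in U$, associativity in $M$ shows that $\phi(Y(a,z)b)=\langle w',Y_M(Y(a,z)Eb,1)w\rangle$ is a rational function, so $\tau$ fixes it. Proposition \ref{key} now gives $\phi=\sum_{g\in G}\phi_{\delta_g}$ and $\phi_{\delta_gf}=f(g)\phi_{\delta_g}$. Hence \eqref{mono} becomes
\begin{equation}\label{gmono}
\tau\,\phi_{\delta_g}(Y(a,z)b)=\phi_{\delta_g}(Y(ga,z)b).
\end{equation}

Write $g=e^{2\pi\ii x(0)}$ as in Theorem \ref{twist} and let $\chi=\phi_{\delta_g}\circ\Delta(-x,1)$. By \eqref{conj2},
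$$\chi(Y(a,z)b)=\phi_{\delta_g}\big(Y(\Delta(-x,1+z)a,z)\Delta(-x,1)b\big).$$
The factor $(1+z)^{-x(0)}$ cancels the monodromy in \eqref{gmono}, so this function is single-valued. It is again a combination of functions as in \eqref{shape}. It is therefore holomorphic on $\C\setminus\{0,-1\}$ and meromorphic at $0$, and at $-1$ and $\infty$ it grows at most like a power whose exponent depends only on $a$. So it is rational and satisfies the hypothesis of Theorem \ref{PW}. Thus $\chi$ is a finite sum of matrix coefficients of $V$ and $V_{L_2+\al/2}$. By Theorem \ref{twist}, $\phi_{\delta_g}=\chi\circ\Delta(x,1)$ is a finite sum of matrix coefficients of irreducible $g$-twisted modules.
\end{proof}

Let $\cS$ be the finite set of irreducible $U$-modules given by Theorem \ref{SW}. We come to the main result of the section.

\begin{theorem}\label{main}
For every finite subgroup $G$ of $\Aut(V_{L_2})$, the vertex operator algebra $U=V_{L_2}^G$ is $C_2$-cofinite and rational, and $\cS$ is a complete list of its irreducible modules.
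\end{theorem}
\begin{proof}
By Proposition \ref{C2}, it remains to show that every admissible module $M$ is a direct sum of members of $\cS$.

Suppose first that $M$ is generated by a generalized eigenvector $w\in M(0)$ of $L(0)$. The $M(n)$ are then the generalized eigenspaces of $L(0)$, so all submodules are graded. Let $w'\in M'$ be homogeneous. By Lemma \ref{sectors} there are a finite direct sum $W$ of members of $\cS$ and vectors $\eta\in W$, $\eta'\in W'$ with
$$\langle w',Y_M(u,z)w\rangle=\langle\eta',Y_W(u,z)\eta\rangle\qquad(u\in U)$$
at $z=1$. Replacing $u$ by $L(-1)^mu$ shows that these Laurent polynomials have the same derivatives at $1$, so they are equal. Let $B$ be the submodule of $M\oplus W$ generated by $(w,\eta)$. Then $(w',-\eta')$ kills $B$, so $w'$ kills $B\cap M$. Moreover $M/(B\cap M)$ is a quotient of $B/(B\cap M)$, which embeds in $W$. Since $w'$ was arbitrary, the homomorphisms from $M$ to members of $\cS$ separate the points of $M$. Each is determined by the image of $w$, which lies in a fixed finite dimensional weight space. So finitely many of them separate points, and $M$ is a finite direct sum of members of $\cS$. Each summand is generated in degree $0$.

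Now let $M$ be arbitrary. Let $A\subset M$ and $C\subset M'$ be the submodules generated by $M(0)$ and $M(0)^*$. These two spaces are spanned by generalized eigenvectors of $L(0)$, because $U$ is $C_2$-cofinite. So $A$ and $C$ are direct sums of members of $\cS$ generated in degree $0$. Let $Z\subset M$ be the annihilator of $C$. Then $Z(0)=0$, and hence $A\cap Z=0$. Write $C=\bigoplus_{S\in\cS}S\otimes R_S$ with multiplicity spaces $R_S$. Then $M/Z$ embeds in $C'=\bigoplus_SS'\otimes R_S^*$, and so is generated in degree $0$. Therefore $M=A\oplus Z$. Repeat the argument with $Z$, whose grading starts in degree at least $1$. Each $M(n)$ is exhausted after $n+1$ steps, which proves the theorem.
\end{proof}

\section{Classification and construction of irreducible modules of $V_{L_2}^{A_4}$}

We now take $G=A_4$ and list the members of $\cS$. The group has four conjugacy classes: the identity, the involutions, and the classes of $\sigma$ and $\sigma^2$ for an element $\sigma$ of order $3$.

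\begin{lem}\label{untw}
The untwisted $V$-modules give seven members of $\cS$, with lowest weights $0,4,4,1,\frac14,\frac94,\frac94$.
\end{lem}
\begin{proof}
Both irreducible $V$-modules are $G$-stable. The irreducible representations of $A_4$ have dimensions $1,1,1,3$. The trivial one is $P_0$, the three dimensional one is $P_1$, and the other two occur in $P_2$. So the multiplicity spaces in $V$ have lowest weights $0,1,4,4$.

The projective action on $V_{L_2+\al/2}$ comes from the binary tetrahedral subgroup of $SL_2(\C)$. This group has three irreducible representations on which $-1$ acts nontrivially, namely $\C^2$ and the two summands of $S^3\C^2$. From the eigenvalues of $\al(0)$, the subspaces of $V_{L_2+\al/2}$ of weights $\frac14,\frac54,\frac94$ are $\C^2$, $\C^2$ and $\C^2\oplus\C^2\oplus S^3\C^2$. So the multiplicity spaces have lowest weights $\frac14,\frac94,\frac94$.
\end{proof}

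\begin{lem}\label{tw}
The involutions give two members of $\cS$, with lowest weights $\frac1{16},\frac9{16}$. Each of $\sigma$ and $\sigma^2$ gives six, with lowest weights $\frac1{36},\frac{25}{36},\frac{49}{36},\frac19,\frac49,\frac{16}9$.
\end{lem}
\begin{proof}
Let $g\in G$ have order $d\in\{2,3\}$. After conjugating $G$ in $\Gamma$, we may take $x=\al/2d$ in Theorem \ref{twist}. Give the Fock space generated by $e^{j\al}$, $j\in\frac12\Z$, the label $\kappa=j+\frac1{2d}$. For the twisted action, this space has lowest weight $\kappa^2$, and the zero mode of $\al$ acts on it as $2\kappa$. The two irreducible $g$-twisted modules consist of the labels in $\frac1{2d}+\Z$ and in $\frac1{2d}+\frac12+\Z$. In each of them, the eigenspaces of $g$ correspond to the classes of $\kappa$ modulo $d$.

If $d=2$, then $C_G(g)$ is a Klein four-group, and its elements outside $\langle g\rangle$ send $\al$ to $-\al$. They interchange the modules with labels $\frac14+\Z$ and $-\frac14+\Z$. So there is one orbit, with stabilizer $\langle g\rangle$. The two classes of labels have smallest representatives $\frac14$ and $-\frac34$.

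If $d=3$, then $C_G(g)=\langle g\rangle$ stabilizes both modules. The six classes of labels have smallest representatives $\frac16,-\frac56,\frac76$ and $-\frac13,\frac23,-\frac43$. Squaring gives the lowest weights.
\end{proof}

For comparison we use the names of \cite{DJ}. There $\be=2\al$, and $V_{\Z\be}^+$ is the fixed point algebra of the Klein four-group. The multiplicity spaces in $V$ are $V_{\Z\be}^-$ and the three $\sigma$-eigenspaces $(V_{\Z\be}^+)^i$. Those in $V_{L_2+\al/2}$ are the three summands of $V_{\Z\be+\be/4}$. The labels $\frac14+2\Z$ and $-\frac34+2\Z$ give $V_{\Z\be+\be/8}$ and $V_{\Z\be-3\be/8}\cong V_{\Z\be+3\be/8}$. Finally, $W^{1,T_j,l}$ and $W^{2,T_j,l}$, $l=1,2,3$, are the summands of the $\sigma^j$-twisted modules built on $V$ and on $V_{L_2+\al/2}$.

\begin{theorem}
The vertex operator algebra $V_{L_2}^{A_4}$ is $C_2$-cofinite and rational. Up to isomorphism it has exactly $21$ irreducible modules. They are listed below with their lowest weights, where $j=1,2$.
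\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(V_{\Z\be}^+)^0$&$(V_{\Z\be}^+)^1$&$(V_{\Z\be}^+)^2$&$V_{\Z\be}^-$&$V_{\Z\be+\be/8}$&$V_{\Z\be+3\be/8}$\\
\hline
$0$&$4$&$4$&$1$&$\frac1{16}$&$\frac9{16}$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|}
\hline
$(V_{\Z\be+\be/4})^0$&$(V_{\Z\be+\be/4})^1$&$(V_{\Z\be+\be/4})^2$\\
\hline
$\frac14$&$\frac94$&$\frac94$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$W^{1,T_j,1}$&$W^{1,T_j,2}$&$W^{1,T_j,3}$&$W^{2,T_j,1}$&$W^{2,T_j,2}$&$W^{2,T_j,3}$\\
\hline
$\frac1{36}$&$\frac{25}{36}$&$\frac{49}{36}$&$\frac19$&$\frac49$&$\frac{16}9$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
By Theorem \ref{SW} and Lemmas \ref{untw} and \ref{tw}, the set $\cS$ consists of these $7+2+6+6=21$ pairwise inequivalent modules. Theorem \ref{main} gives the rest.
\end{proof}

\begin{thebibliography}{DLM2}
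\bibitem[A]{A} A. Astashkevich, On the structure of Verma modules over Virasoro and Neveu--Schwarz algebras, \emph{Comm. Math. Phys.} \textbf{186} (1997), 531--562.
\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[D]{D} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} \textbf{161} (1993), 245--265.
\bibitem[DG]{DG} C. Dong and R. Griess, Rank one lattice type vertex operator algebras and their automorphism groups, \emph{J. Algebra} \textbf{208} (1998), 262--275.
\bibitem[DGR]{DGR} C. Dong, R. Griess and A. Ryba, Rank one lattice type vertex operator algebras and their automorphism groups II: E-series, \emph{J. Algebra} \textbf{217} (1999), 701--710.
\bibitem[DJ]{DJ} C. Dong and C. Jiang, Representations of the vertex operator algebra $V_{L_2}^{A_4}$, \emph{J. Algebra} \textbf{377} (2013), 76--96; arXiv:1209.1168.
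\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} \textbf{132} (1997), 148--166.
\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine, \emph{Comm. Math. Phys.} \textbf{214} (2000), 1--56.
\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} \textbf{86} (1997), 305--321.
\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} \textbf{321} (2017), 1--30.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993).
\bibitem[GR]{GR} T. Gannon and B. Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.
\bibitem[G]{G} P. Ginsparg, Curiosities at $c=1$, \emph{Nuclear Phys. B} \textbf{295} (1988), 153--170.
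\bibitem[Ki]{Ki} A. Kirillov, Jr., Modular categories and orbifold models, \emph{Comm. Math. Phys.} \textbf{229} (2002), 309--335.
\bibitem[K]{K} E. Kiritsis, Proof of the completeness of the classification of rational conformal theories with $c=1$, \emph{Phys. Lett. B} \textbf{217} (1989), 427--430.
\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
\bibitem[L1]{L1} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} \textbf{193} (1996), 203--236.
\bibitem[L2]{L2} H. Li, Regular representations of vertex operator algebras, \emph{Commun. Contemp. Math.} \textbf{4} (2002), 639--683; arXiv:math/9908108.
\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} \textbf{383} (2021), 1939--2019.
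\bibitem[Mi]{Mi} A. Milas, Fusion rings for degenerate minimal models, \emph{J. Algebra} \textbf{254} (2002), 300--335.
\bibitem[M]{M} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.
\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra} \textbf{274} (2004), 80--96.
\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[SY]{SY} J. Sun and R. Yang, Regularity of vertex operator algebras and their fixed-point subalgebras, arXiv:2612.16197.
\bibitem[X]{X} S. Xu, $C_2$-cofiniteness and rationality of the icosahedral orbifold $V_{L_2}^{A_5}$, arXiv:2608.13872.
\end{thebibliography}
\end{document}
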